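\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arccosh}{arccosh}

\title{Universal Halting Times for the Lanczos and Toda Algorithms\\ on Wigner Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limit law of the number of steps that the Lanczos algorithm, started from a Gaussian vector, needs to compute the top eigenvalue of an $n\times n$ Wigner matrix. At tolerance $n^{-\alpha}$ with $\alpha>2/3$, this number is $n^{1/3}[(\frac34(\alpha-\frac23)\log n)^{2/3}-\mathsf{TW}+o(1)]$, where $\mathsf{TW}$ has the GOE Tracy--Widom law for every subgaussian entry distribution. The same law, with explicit centering and scale, holds at every tolerance from $o(n^{-2/3})$ down to $e^{-(2-c)n}$. The halting times for successive eigenvalues converge jointly to the Airy point process. We also prove universality of the full deflation time of the Toda algorithm on the resulting tridiagonal matrix. Its limit is governed by the largest gap of the Airy point process. This answers, for two algorithms, the universality question raised by Pfrang, Deift and Menon. The proofs control the Christoffel--Darboux kernel of the empirical spectral measure at degrees where Chebyshev polynomials are no longer extremal.
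\end{abstract}

\tableofcontents

\section{Introduction}

Run an eigenvalue algorithm on an $n\times n$ random matrix until it reaches a tolerance $\varepsilon$. The time this takes is called the halting time. Experiments of Pfrang, Deift and Menon \cite{PDM} suggested that its fluctuations depend on the algorithm but not on the law of the matrix entries. Proving such statements is one of the open problems listed by Deift \cite{Dei}.

We solve this problem for the Lanczos algorithm and for the tridiagonal Toda algorithm. The input is any subgaussian Wigner matrix together with a Gaussian starting vector, and arithmetic is exact.
\begin{itemize}
\item We compute the Lanczos error after $k$ steps for $n^{1/3}\ll k\le(1-c)n$. Its logarithm is an explicit function of $k$ and of the target eigenvalue, up to a lower order term.
\item We deduce that the Lanczos halting time has Tracy--Widom fluctuations of order $n^{1/3}$, at all tolerances from $o(n^{-2/3})$ to $e^{-(2-c)n}$.
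\item We show that the first time at which \emph{any} off-diagonal entry of the Toda flow falls below $\varepsilon$ is asymptotically proportional to the reciprocal of the largest gap at the upper spectral edge.
\end{itemize}

\paragraph{Universality of halting times.}
The experiments in \cite{PDM} concern the deflation time, at which the matrix first splits into two blocks up to an error $\varepsilon$. Further algorithms were tested in \cite{DMOT}. Deift and Trogdon proved universality for the time at which the Toda algorithm splits off the \emph{first row} \cite{DT18}, and for analogous rules for the QR and power methods \cite{DT17}. Their limit is the reciprocal of the first eigenvalue gap. Deflation at an arbitrary position was left open. To our knowledge, no limit law was known for the Lanczos halting time.

\paragraph{Polynomial approximation of eigenvectors.}
Our starting point is the work of Zhang \cite{Zha}, who asks how well $q(X)b$ can approximate the top eigenvector when the polynomial $q$ is fixed in advance. His method turns this into an extremal problem for polynomials, solves it by the Christoffel--Darboux kernel of the semicircle law, and passes to the actual spectrum by eigenvalue rigidity. For GOE he finds a transition at degree $n^{1/3}$, described by the Airy point process. We use the same reduction. Lanczos adapts its polynomial to the matrix, and at our tolerances it stops only after that transition. We must therefore solve the extremal problem for the empirical measure itself.

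\paragraph{Krylov methods on random matrices.}
Worst-case analysis gives $O(\varepsilon^{-1/2}\log n)$ Lanczos steps \cite{KW}; see \cite{BN} for related lower bounds. For random matrices, universality of Krylov iterations is known for a fixed number of steps \cite{PT}, and for a number growing like a small power of $n$ \cite{DiT,CT}. These results perturb around the limiting spectral measure and end before step $n^{1/3}$. For GOE alone, the Lanczos coefficients are independent \cite{DE}, and our Tracy--Widom law can be anticipated from the decay of the eigenfunctions of the stochastic Airy operator \cite{RRV}. General Wigner matrices have no such description.

\paragraph{Discrete orthogonal polynomials.}
When $k$ is proportional to $n$, the exponential rate of Lanczos convergence is given by a constrained equilibrium measure. This is due to Kuijlaars \cite{Kui}, building on Rakhmanov \cite{Rak}; see also \cite{BK}. We use that measure. These results allow an error $o(n)$ in the exponent, and the sharper ones in \cite{BKMM} assume regularly placed nodes. At polynomial tolerance we need an error $o((\log n)^{1/3})$, for random nodes. We obtain it by combining index-dependent rigidity with fast decreasing polynomials in the sense of Ivanov and Totik \cite{IT}.

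\section{Setup and preliminaries}

\subsection{Wigner matrices}
Throughout, $X$ is real symmetric with independent entries on and above the diagonal. The variables $\sqrt nX_{ij}$, $i<j$, are copies of a fixed centered subgaussian variable of variance $1$. The variables $\sqrt nX_{ii}$ are copies of a fixed centered subgaussian variable of variance $2$. The Gaussian case is GOE. The eigenvalues are $\lambda_1\ge\dots\ge\lambda_n$, with unit eigenvectors $v_j$. They are distinct with probability tending to one (Proposition~\ref{prop:known}), and we work on that event.

The starting vector $b\sim\mathcal N(0,I_n/n)$ is independent of $X$. Thus the weights $Z_j=n(v_j^\top b)^2$ are i.i.d.\ $\chi_1^2$ and independent of $X$.

We mostly use edge coordinates:
\[
y_j=n^{2/3}(2-\lambda_j),\qquad N(y)=\#\{j:y_j\le y\},\qquad \br y=2+|y|.
\]
For an interval $I$, $N(I)$ counts the $y_j$ in $I$. In these coordinates, $n$ times the semicircle law is
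\[
\bar\mu(dy)=\pi^{-1}\sqrt{y\,(1-y/(4n^{2/3}))}\,dy,\qquad 0\le y\le4n^{2/3}.
\]
Write $\bar N(y)=\bar\mu((-\infty,y])$, and define $\bar y_j\in[0,4n^{2/3}]$ by $\bar N(\bar y_j)=j$. For fixed $r$, the vector $(y_1,\dots,y_r)$ converges in law to $(\Lambda_1,\dots,\Lambda_r)$. Here $(-\Lambda_j)_{j\ge1}$ is the GOE Airy point process, and $-\Lambda_1$ has the Tracy--Widom law. The tolerance is always written as
\[
\varepsilon=n^{-2/3}e^{-s},\qquad s=s_n.
\]

\subsection{The two algorithms}
Let $\cK_k=\{q(X)b:\deg q<k\}$. The Lanczos algorithm builds an orthonormal basis of $\cK_k$ in which the compression of $X$ is a tridiagonal matrix $J_k$. Its eigenvalues $\theta_1^{(k)}\ge\theta_2^{(k)}\ge\cdots$ are the Ritz values. We consider three measures of error:
\[
e_r(k)=n^{2/3}\max_{i\le r}\big(\lambda_i-\theta_i^{(k)}\big),\qquad
d_r(k)=\operatorname{dist}(v_r,\cK_k)^2,\qquad
\varrho(k)=n^{4/3}\min_{u\in\cK_k,\,\|u\|=1}\big\|(X-\theta_1^{(k)})u\big\|^2.
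\]
We set $e_r(k)=\infty$ for $k<r$. By interlacing, $e_r$ is nonincreasing. The quantity $\varrho(k)$ is the rescaled squared residual of the refined Ritz vector \cite{Jia}, and it is computable from the Lanczos coefficients. The corresponding halting times are
\[
T_r=\min\{k:e_r(k)\le e^{-s}\},\qquad T^{\rm res}=\min\{k\ge n^{1/3}s^{1/3}:\varrho(k)\le e^{-s}\}.
\]
Thus $T_r$ is the first step at which the top $r$ eigenvalues are all known to within $\varepsilon$.

The Toda algorithm \cite{DNT} evolves $J(0)=J_n$ by an isospectral flow of tridiagonal matrices. By Moser's solution \cite{Mos}, $J(t)$ is the Jacobi matrix of the probability measure proportional to $\sum_jZ_je^{2t\lambda_j}\delta_{\lambda_j}$. If $\beta_1(t),\dots,\beta_{n-1}(t)>0$ are its off-diagonal entries, the deflation time is
\[
T^{\rm Toda}=\inf\{t\ge0:\min_k\beta_k(t)\le\varepsilon\}.
\]

\subsection{Christoffel functions and Chebyshev growth}
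Put
\begin{equation}\label{eq:E}
E_r(k)=\min\Big\{\sum_{j\ne r}Z_jq(y_j)^2:\ \deg q<k,\ q(y_r)=1\Big\}.
\end{equation}
This is the reciprocal of the Christoffel--Darboux kernel of $\sum_{j\ne r}Z_j\delta_{y_j}$ at $(y_r,y_r)$. Expanding $b$ in the eigenbasis gives
\begin{equation}\label{eq:dist}
d_r(k)=\frac{E_r(k)}{Z_r+E_r(k)}.
\end{equation}

Chebyshev polynomials of the interval $[-2\rho,2\rho]$ grow at the rate $\arccosh_+(|x|/2\rho)$ per degree, where $\arccosh_+z=\arccosh\max(z,1)$. Up to the constant $\log\rho$, this rate is the logarithmic potential of the arcsine law $\omega_\rho$ on that interval. We let the interval shrink as the degree increases. With $\tau=k/n$, set
\[
\sigma_k=n\int_0^\tau\omega_{\sqrt{1-u}}\,du,\qquad
V_k(x)=n\int_0^\tau\arccosh_+\frac{|x|}{2\sqrt{1-u}}\,du .
\]
Then $\sigma_k$ has mass $k$, and $\int\log|x-t|\,\sigma_k(dt)-V_k(x)$ does not depend on $x$. The density of $\sigma_k$ is
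\[
\frac n{2\pi}\Big(\sqrt{(4-x^2)_+}-\sqrt{(4-4\tau-x^2)_+}\Big).
\]
So $\sigma_k$ is at most $n$ times the semicircle law, with equality outside the \emph{band} $|x|\le2\sqrt{1-\tau}$. The function $V_k$ is even, nonnegative, and zero on the band. To the right of the band,
\begin{equation}\label{eq:Vprime}
V_k'(x)=\frac n2\Big(\sqrt{x^2-4+4\tau}-\sqrt{(x^2-4)_+}\Big).
\end{equation}
Finally, $2V_k(2)=nI(\tau)$, where
\[
I(\tau)=2\int_0^\tau\artanh\sqrt u\,du=2\sqrt\tau-2(1-\tau)\artanh\sqrt\tau .
\]
The function $I$ increases from $0$ to $2$ on $[0,1]$, and $I(\tau)=\frac43\tau^{3/2}(1+O(\tau))$.

\section{Main results}

\subsection{Results for the Lanczos algorithm}
The first theorem describes the whole convergence curve. We write $L=k/n^{1/3}$.

\begin{theorem}[Convergence curve]\label{thm:curve}
Fix $r\ge1$, $c,\delta>0$ and a sequence $L_n\to\infty$. Uniformly over $L_nn^{1/3}\le k\le(1-c)n$,
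\[
\log e_r(k)=-nI(k/n)+2y_r\sqrt L+O_\PP(L^\delta).
\]
The same expansion holds for $\log d_r(k)$ and, with $r=1$, for $\log\varrho(k)$.
\end{theorem}

Uniformity means that the supremum over $k$ of the remainder divided by $L^\delta$ is tight.

\begin{theorem}[Lanczos halting time]\label{thm:halt}
Suppose that $s\to\infty$ and $s\le(2-c)n$ for a fixed $c>0$. Define $\tau_n$ by $nI(\tau_n)=s$, and let $\kappa_n=\sqrt{\tau_n}/\artanh\sqrt{\tau_n}$. For fixed $r\ge1$ and $\delta>0$,
\begin{equation}\label{eq:halt}
T_r=n\tau_n+\kappa_n\,n(2-\lambda_r)+O_\PP\big(n^{1/3}s^{\delta-1/3}\big).
\end{equation}
The time $T^{\rm res}$ satisfies \eqref{eq:halt} with $r=1$. Consequently, in the sense of finite-dimensional distributions,
\[
\Big(\frac{T_r-n\tau_n}{\kappa_nn^{1/3}}\Big)_{r\ge1}\xrightarrow{\ d\ }(\Lambda_r)_{r\ge1}.
\]
\end{theorem}

\begin{remark}[Polynomial tolerance]
If $\varepsilon=n^{-\alpha}$ with $\alpha>2/3$, then
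\[
n^{-1/3}\,T_1-\Big(\tfrac34\big(\alpha-\tfrac23\big)\log n\Big)^{2/3}\xrightarrow{\ d\ }\Lambda_1 .
\]
The gap $\lambda_1-\lambda_2$, which governs the power method \cite{DT17}, does not appear. Lanczos removes the eigenvalues near $\lambda_1$ one after another, so the position of $\lambda_1$ matters and its distance to its neighbor does not.
\end{remark}

\begin{remark}[The ordinary residual]\label{rk:res}
Let $u$ be the top unit Ritz vector and $\theta=\theta_1^{(k)}$. Then
\[
n^{-4/3}\varrho(k)\le\|(X-\theta)u\|^2\le\|(\lambda_1-X)u\|^2\le(\lambda_1-\lambda_n)(\lambda_1-\theta).
\]
So Theorem~\ref{thm:curve} determines the logarithm of the ordinary residual up to a further $O(\log n)$. If $s/(\log n)^3\to\infty$, this is $o(\sqrt L)$ at the halting time. The Tracy--Widom limit then also holds for the first $k\ge n^{1/3}s^{1/3}$ with $\|(X-\theta)u\|^2\le\varepsilon$.
\end{remark}

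\paragraph{Proof overview.}
All three errors reduce to the extremal problem \eqref{eq:E}. We select a set $S$ of $k$ eigenvalues distributed like $\sigma_k$. It contains essentially all eigenvalues outside the band. The polynomial vanishing on $S\setminus\{r\}$ gives an upper bound on $E_r(k)$. The divided difference on $S$ gives a lower bound. Both bounds are about $\exp(-2V_k(\lambda_r))$.

The $j$-th term in either bound carries an error that grows like the exponential of a small power of $y_j$. In the bulk this is far too large. We cancel it with a product of Chebyshev kernels that decays faster and has degree only $o(n^{1/3})$. What remains is an error $O(L^\delta)$ in the exponent, which is smaller than the term $2y_r\sqrt L$.

\subsection{Results for the Toda algorithm}
Let $\Delta_n=\max_{k\le n/2}(y_{k+1}-y_k)$ and $\Delta=\sup_{k\ge1}(\Lambda_{k+1}-\Lambda_k)$.

\begin{theorem}[Toda deflation time]\label{thm:toda}
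Suppose that $12\log n\le s=o(n^{1/3})$. Then $0<\Delta<\infty$ almost surely, and
\[
T^{\rm Toda}=n^{2/3}\,\frac{s+O_\PP(1)}{\Delta_n},\qquad \frac{T^{\rm Toda}}{n^{2/3}s}\xrightarrow{\ d\ }\frac1\Delta .
\]
\end{theorem}

\paragraph{Proof overview.}
The difficulty is to exclude early deflation at all $n-1$ positions. If $\beta_k(t)$ is tiny, the Christoffel--Darboux projection of rank $k$ is nearly diagonal in the eigenbasis, so it singles out $k$ eigenvalues. A concavity argument shows that these are the top $k$. The problem then reduces to the single gap $y_{k+1}-y_k$.

\section{Discussion and future directions}

Our theorems give convergence in law after explicit centering and scaling. We do not prove convergence of moments. Three further questions remain.

\paragraph{Other stopping rules and tolerances.}
The ordinary residual is covered only in the range of Remark~\ref{rk:res}. At polynomial tolerance it would require pointwise bounds on individual orthogonal polynomials, which do not follow from our bounds on the Christoffel function. We also do not treat bounded $s$.

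\paragraph{Other forms of the Toda algorithm.}
The matrix $J_n$ is what Householder reduction produces after a uniformly random rotation. For GOE the rotation is unnecessary. For other Wigner matrices, omitting it would require estimates on eigenvector entries. The Toda flow on the full matrix, without reduction, is not covered.

\paragraph{Other ensembles.}
The semicircle law enters mainly through its square-root edge and its decomposition into nested arcsine laws. We expect similar results for sample covariance matrices.

\section{Proofs for the spectrum}

Fix $\delta\in(0,1/4)$, which loses no generality. We call $(X,b)$ \emph{$(R,B)$-regular} if:
\begin{enumerate}
\item[(R1)] $|N(y)-\bar N(y)|\le R\br y^{\delta/2}$ for all $y\in\mathbb R$, and $-R\le y_1<y_n\le4n^{2/3}+R$;
\item[(R2)] $|y_i-y_j|\ge\max\{R^{-1}\br{y_j}^{-B},\,n^{-3}\}$ for all $i\ne j$;
\item[(R3)] $R^{-1}j^{-3}\le Z_j\le Rj$ for all $j$.
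\end{enumerate}

\begin{proposition}\label{prop:reg}
There is a constant $B$ such that $\lim_{R\to\infty}\liminf_{n\to\infty}\PP((X,b)\text{ is $(R,B)$-regular})=1$.
\end{proposition}

The bounds in (R1) and (R2) must not lose a factor depending on $n$ near the edge. We prove them for GOE, whose law is denoted by $\PP_G$, and then transfer them.

\begin{lemma}\label{lem:goe}
For GOE, $\|N(y)-\bar N(y)\|_{L^p}\le C_p\log\br y$ for all $y\ge0$ and $p\ge1$. Moreover, $\EE_G(y_{m+1}-y_m)^{-1}\le Cm^2$ for $1\le m<n$.
\end{lemma}

\begin{proof}
Use the notation of Proposition~\ref{prop:goe}. By Jensen's inequality, the centered $L^p$ norm of $N$ is at most that of $N+N'$. The latter is at most $2\|N^U-\EE N^U\|_{L^p}+2$. This is at most $C_p\log\br y$ by Bernstein's inequality for sums of Bernoulli variables. The bound on the mean now gives the first claim for $y\le4n^{2/3}$. For larger $y$ it follows by monotonicity.

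The ordered eigenvalues have density proportional to $\prod_{j<i}(\lambda_j-\lambda_i)\exp(-\frac n4\sum_j\lambda_j^2)$, which vanishes on the boundary of the ordered region. Its derivative in the direction that translates $\lambda_1,\dots,\lambda_m$ therefore integrates to zero. In edge coordinates,
\begin{equation}\label{eq:ibp}
\EE_G\sum_{j\le m<i}\frac1{y_i-y_j}=\frac{n^{1/3}}2\sum_{j\le m}\EE_G\lambda_j\le mn^{1/3}+Cm .
\end{equation}
Let $u=1+|y_1|$. For $j\le m$,
\[
\sum_{i>m+1}\frac1{y_i-y_j}\ge\sum_{i=1}^n\frac1{y_i+u}-(m+1)
\ge\int\frac{\bar\mu(dy)}{y+u}-\int_0^\infty\frac{|N-\bar N|(y)}{(y+1)^2}\,dy-(m+1).
\]
The Stieltjes transform of the semicircle law at $2+x$ is $1+x/2-\sqrt{x+x^2/4}\ge1-\sqrt x$. So the first integral is at least $n^{1/3}-\sqrt u$, and the right side has expectation at least $n^{1/3}-Cm$. Subtract these $m$ sums from \eqref{eq:ibp}. The remaining terms are positive and include $(y_{m+1}-y_m)^{-1}$.
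\end{proof}

\begin{lemma}\label{lem:transfer}
There is $c_0\in(0,1/100)$ with the following property for large $n$. Let $I\subset[-n^{c_0},n^{c_0}]$ be an interval. Let $I^+$ and $I^-$ be obtained by moving its endpoints outward and inward by $n^{-c_0}$. Then for every integer $m$,
\[
\PP(N(I)\ge m)\le\PP_G(N(I^+)\ge m)+n^{-1/10},\qquad
\PP(N(I)\le m)\le\PP_G(N(I^-)\le m)+n^{-1/10}.
\]
\end{lemma}

\begin{proof}
Choose $\gamma$ so that the error in Proposition~\ref{prop:known}(3) is at most $n^{-1/9}$. Put $\eta=n^{-\gamma}$ and take $c_0\le\gamma/4$. Let $I'$ lie halfway between $I$ and $I^+$.

On the rigidity event of Proposition~\ref{prop:known}(1), we have $N(I)-o(1)\le N_\eta(I')\le N(I^+)+o(1)$. Indeed, there are $O(n^{3c_0/2})$ points with $|y_j|\le4n^{c_0}$, and each contributes an error $O(\eta n^{c_0})$. The other points contribute $O(\eta n^{c_0}\sum y_j^{-2})=O(\eta n^{c_0})$ in total. Apply Proposition~\ref{prop:known}(3) to a smooth step rising from $0$ at $m-2/3$ to $1$ at $m-1/3$. This gives the first inequality. The second follows in the same way with $I^-$.
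\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
Condition (R3) follows by a union bound from $\PP(Z_j<x)\le\sqrt x$ and $\PP(Z_j>x)\le3/x^2$. The bounds on $y_1$ and $y_n$ follow from Proposition~\ref{prop:known}(2), applied to $X$ and $-X$.

For $y\ge n^{c_0}/2$, the counting bound in (R1) follows from rigidity. On the rigidity event, $N(y)=N([-n^{c_0},y])$. For $j\ge1$ with $\bar y_j\le n^{c_0}$, Lemmas~\ref{lem:goe} and~\ref{lem:transfer} therefore give
\[
\PP\big(|N(\bar y_j)-j|>R\br{\bar y_j}^{\delta/2}\big)\le C_p\Big(\frac{\log\br{\bar y_j}}{R\br{\bar y_j}^{\delta/2}}\Big)^p+3n^{-1/10}.
\]
Since $\bar y_j\asymp j^{2/3}$, the sum over these $j$ is $O(R^{-p})+o(1)$ when $p$ is large. Monotonicity of $N$ and $\bar N$ extends the bound to all $y\le n^{c_0}/2$, after enlarging $R$.

For (R2), let $Y\in[2,n^{c_0/20}]$ be a power of two and let $\ell=R^{-1}Y^{-16}$. For large $n$ we have $\ell\ge n^{-c_0}$. Two points of $[-Y,Y]$ within distance $\ell$ lie in a common interval $I=[i\ell,(i+2)\ell]$, $i\in\mathbb Z$. There are $O(n^{c_0})$ such intervals meeting $[-Y,Y]$. Each $I^+$ has length at most $4\ell$, and each point lies in at most five of the $I^+$. With $M=\ell^{-1/4}$, Lemma~\ref{lem:goe} gives
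\begin{align*}
\sum_I\PP_G(N(I^+)\ge2)&\le5\,\EE_G\#\{m:\ y_{m+1}-y_m\le4\ell,\ y_m\le2Y\}\\
&\le C\ell M^3+5\,\EE_G(N(2Y)-M)_+\le C\ell M^3+CY^3/M\le CR^{-1/4}Y^{-1}.
\end{align*}
Transfer this by Lemma~\ref{lem:transfer} and sum over $Y$. Outside an event of probability $O(R^{-1/4})+o(1)$, we get $|y_i-y_j|\ge R^{-1}(2\br{y_j})^{-16}$ whenever $\br{y_j}\le n^{c_0/20}/4$. Proposition~\ref{prop:known}(4) gives $|y_i-y_j|\ge n^{-3}$ for all pairs. For the remaining $j$ this is at least $\br{y_j}^{-B}$ with $B=80/c_0$.
\end{proof}

\section{Proofs for the Lanczos algorithm}

The rest of the paper is deterministic. We assume that $(X,b)$ is $(R,B)$-regular and that $n$ is large. Constants may depend on $R,B,\delta,r,c$, but not on $n$ or $k$. By (R1),
\[
j\le C\br{y_j}^{3/2}\quad\text{for all }j,\qquad |y_i|\le C\quad\text{for }i\le r+1 .
\]
By (R2), the distance from each of $y_1,\dots,y_{r+1}$ to any other $y_j$ is at least $1/C$. We assume $L\ge L_0$ for a large constant $L_0$, and put $\xi_j=\br{y_j}^{\delta/2}\log\br{y_j}$. Any factor $\br{y_j}^{\pm C}$ or $Z_j^{\pm1}$ is at most $e^{C'\xi_j}$.

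\begin{lemma}[Choice of nodes]\label{lem:nodes}
For $L_0n^{1/3}/2\le k\le n$, there is a set $S\subset[n]$ of size $k$ that contains $1,\dots,r$ and has the following properties. Put $\Omega_j=\prod_{l\in S\setminus\{j\}}|y_j-y_l|$.
\begin{enumerate}
\item For all $i\le r$ and $j\in[n]$, $\ \big|\log(\Omega_j/\Omega_i)-V_k(\lambda_j)+V_k(\lambda_i)\big|\le C\xi_j$.
\item For $j\notin S$, $\ V_k(\lambda_j)\le C\xi_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma\le\bar\mu$ be the image of $\sigma_k$ in edge coordinates. Define $f:[0,n]\to[0,k]$ by $f(\bar N(y))=\sigma((-\infty,y])$. It is nondecreasing and $1$-Lipschitz. Let
\[
S=\{j:\lfloor f(j)\rfloor>\lfloor f(j-1)\rfloor\}.
\]
Then $|S|=k$. If $[\bar y_{j-1},\bar y_j]$ does not meet the band, then $f(j)-f(j-1)=1$ and so $j\in S$. The band lies in $\{y\ge k/n^{1/3}\}$, so $1,\dots,r\in S$. With $\nu=\sum_{l\in S}\delta_{y_l}$, condition (R1) gives
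\[
D(y):=(\nu-\sigma)((-\infty,y])=\lfloor f(N(y))\rfloor-f(\bar N(y)),\qquad |D(y)|\le C\br y^{\delta/2}.
\]

For the first claim, let $h=1/\br{y_j}$ and
\[
\varphi(t)=\log\max(|t-y_j|,h)-\log\max(|t-y_i|,h).
\]
Everywhere, $|\varphi'(t)|\le\max(|t-y_j|,h)^{-1}+\max(|t-y_i|,h)^{-1}$. For $|t|\ge C\br{y_j}$, the two terms of $\varphi'$ nearly cancel and $|\varphi'(t)|\le C\br{y_j}/t^2$. Hence
\[
\Big|\int\varphi\,d(\nu-\sigma)\Big|=\Big|\int\varphi'(t)D(t)\,dt\Big|\le C\xi_j .
\]
We now remove the truncation at $h$. Near $y_i$ and $y_j$, the density of $\sigma$ is at most $C\br{y_j}^{1/2}$. So $\int\varphi\,d\sigma=V_k(\lambda_j)-V_k(\lambda_i)+O(1)$. By (R1), at most $C\br{y_j}^{\delta/2}$ nodes lie within $h$ of $y_i$ or $y_j$. By (R2), each changes the sum by $O(\log\br{y_j})$, and so do the terms omitted from $\Omega_i$ and $\Omega_j$. Thus $\int\varphi\,d\nu=\log(\Omega_j/\Omega_i)+O(\xi_j)$.

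For the second claim, let $j\notin S$, and let $\ell$ be the distance from $y_j$ to the band in edge coordinates. Since $[\bar y_{j-1},\bar y_j]$ meets the band, (R1) shows that the interval from $y_j$ to the band has $\bar\mu$-mass at most $C\br{y_j}^{\delta/2}$. Apart from a piece of length at most $R$, this interval lies in the support of $\bar\mu$. A subinterval of the support of length $\ell'$ has mass at least $\ell'^{3/2}/C$. So $\ell^{3/2}\le C\br{y_j}^{\delta/2}$. Integrating \eqref{eq:Vprime} gives $V_k(\lambda_j)\le C\ell^{3/2}$.
\end{proof}

\begin{lemma}[Damping]\label{lem:damp}
Let $L_0\le L\le n^{2/3}$ and $i\le r$. There is a polynomial $F$ of degree at most $Cn^{1/3}L^{\delta-1/2}$ with $F(y_i)=1$ such that, for every fixed $A$,
\[
\sum_jF(y_j)^2e^{A\xi_j}\le C_Ae^{2L^\delta}.
\]
\end{lemma}

\begin{proof}
Write $y+R=5n^{2/3}\sin^2\phi$ with $\phi\in[0,\pi/2]$. This range contains every $y_j$. For odd $m$, the normalized Chebyshev polynomial
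\[
F_m(y)=\frac{U_{m-1}(\cos\phi)}m=\frac{\sin m\phi}{m\sin\phi}
\]
has degree $(m-1)/2$ in $y$. It equals $1$ at $y=-R$, and $|F_m|\le\min\{1,1/(m\sin\phi)\}$.

For each $Y\in\{L,2L,4L,\dots\}$ with $Y\le5n^{2/3}$, let $m_Y$ be the least odd integer that is at least $e\sqrt{5n^{2/3}/Y}$. Then $|F_{m_Y}(y)|\le1/e$ when $y+R\ge Y$. Set
\[
F_*=\prod_YF_{m_Y}^{\lceil(2Y)^\delta\rceil}.
\]
Its degree is at most $Cn^{1/3}\sum_YY^{\delta-1/2}\le Cn^{1/3}L^{\delta-1/2}$. On the whole range,
\[
|F_*(y)|\le\min\{1,\exp(L^\delta-(y+R)^\delta)\}.
\]
Markov's inequality for polynomials gives $|F_*'|\le CL^{2\delta-1}$ there. As $F_*(-R)=1$ and $y_i+R\le C$, we get $F_*(y_i)\ge1/2$ for large $L_0$. Take $F=F_*/F_*(y_i)$. The sum $\sum_j\exp(A\xi_j-2(y_j+R)^\delta)$ is bounded because $N(y)\le C\br y^{3/2}$.
\end{proof}

\begin{proposition}\label{prop:chr}
Let $L\ge L_0$, $k\le(1-c)n$ and $i\le r$.
\begin{enumerate}
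\item There is a polynomial $q_i$ of degree less than $k$, with $q_i(y_l)=\mathbf 1\{l=i\}$ for $l\le r$, such that
\[
\sum_{j>r}\br{y_j}^2Z_jq_i(y_j)^2\le\exp\big(-2V_k(\lambda_i)+CL^\delta\big).
\]
\item $E_i(k)\ge\exp\big(-2V_k(\lambda_i)-CL^\delta\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $F$ from Lemma~\ref{lem:damp}, and let $d$ be its degree. In the range considered, the derivative of $V_k(\lambda_i)$ in $k$ is $O(\sqrt{k/n})$. Hence
\begin{equation}\label{eq:shift}
V_{k'}(\lambda_i)=V_k(\lambda_i)+O(L^\delta)\qquad\text{whenever }|k'-k|\le d+1 .
\end{equation}

For the first claim, apply Lemma~\ref{lem:nodes} with $k'=k-d$, and put
\[
q_i(y)=F(y)\prod_{l\in S\setminus\{i\}}\frac{y-y_l}{y_i-y_l}.
\]
This polynomial has degree less than $k$ and vanishes at $y_l$ for $l\in S\setminus\{i\}$. For $j\notin S$, both parts of Lemma~\ref{lem:nodes} give
\[
|q_i(y_j)|=\frac{|F(y_j)|\,\Omega_j}{|y_j-y_i|\,\Omega_i}\le|F(y_j)|\exp\big(-V_{k'}(\lambda_i)+C\xi_j\big).
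\]
Sum using Lemma~\ref{lem:damp}, and apply \eqref{eq:shift}.

For the second claim, apply Lemma~\ref{lem:nodes} with $k'=k+d+1$. Let $\deg q<k$ and $q(y_i)=1$. Since $\deg(qF)\le k'-2$, the divided difference of $qF$ on the $k'$ nodes of $S$ is zero. That is, $\sum_{j\in S}\pm q(y_j)F(y_j)/\Omega_j=0$. Isolating $j=i$ and using Cauchy--Schwarz,
\[
1\le\Big(\sum_{j\in S\setminus\{i\}}Z_jq(y_j)^2\Big)\Big(\sum_{j\in S\setminus\{i\}}\frac{F(y_j)^2\,\Omega_i^2}{Z_j\,\Omega_j^2}\Big).
\]
Since $V_{k'}\ge0$, we have $\Omega_i/\Omega_j\le\exp(V_{k'}(\lambda_i)+C\xi_j)$. By Lemma~\ref{lem:damp} and \eqref{eq:shift}, the second factor is at most $\exp(2V_k(\lambda_i)+CL^\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
By \eqref{eq:Vprime}, $V_k'(x)=n\sqrt{k/n}+O(n^{2/3})$ for $x$ between $\lambda_r$ and $2$. Therefore
\begin{equation}\label{eq:lin}
2V_k(\lambda_r)=\psi(k)+O(1),\qquad \psi(k):=nI(k/n)-2y_r\sqrt L .
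\end{equation}
Let $\eta=\exp(-2V_k(\lambda_r)+CL^\delta)$, with $C$ as in Proposition~\ref{prop:chr}. Since $nI(k/n)\ge\frac43L^{3/2}$, we can make $\eta$ as small as we like by increasing $L_0$. The expansion of $\log d_r(k)$ follows from Proposition~\ref{prop:chr}, \eqref{eq:dist}, \eqref{eq:lin} and (R3).

\emph{Upper bound on $e_r$.} For $i\le r$, the polynomial $q_i$ gives a vector $v_i+z_i\in\cK_k$ with $z_i\perp v_1,\dots,v_r$. Since $V_k(\lambda_i)\ge V_k(\lambda_r)$,
\[
\sum_{j>r}\br{y_j}^2(v_j^\top z_i)^2\le C\eta .
\]
Fix $l\le r$, and let $u=\sum_{i\le l}a_i(v_i+z_i)$ with $\sum a_i^2=1$. Then $\|u\|\ge1$ and $u^\top(X-\lambda_l)u\ge-Cn^{-2/3}\eta$. The Courant--Fischer theorem gives $\theta_l^{(k)}\ge\lambda_l-Cn^{-2/3}\eta$. So $e_r(k)\le C\eta$.

\emph{Lower bound on $e_r$.} Let $P$ project onto the top $r$ Ritz vectors, and put $p_j=v_j^\top Pv_j$. Since $\sum_jp_j=r$,
\[
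\sum_{i\le r}(\lambda_i-\theta_i^{(k)})=\sum_{i\le r}(\lambda_i-\lambda_{r+1})(1-p_i)+\sum_{j>r}(\lambda_{r+1}-\lambda_j)p_j\ge(\lambda_r-\lambda_{r+1})\,d_r(k).
\]
So $e_r(k)\ge d_r(k)/C$.

\emph{The residual.} Take $r=1$. The test vector $v_1+z_1$ gives $\varrho(k)\le C(e_1(k)^2+\eta)\le C\eta$. For large $L_0$ we have $\lambda_1-\theta_1^{(k)}\le(\lambda_1-\lambda_2)/2$. Every eigenvalue other than $\lambda_1$ is then at distance at least $n^{-2/3}/C$ from $\theta_1^{(k)}$. Hence $\varrho(k)\ge d_1(k)/C$.

On the regular event we have shown that
\begin{equation}\label{eq:final}
|\log e_r(k)+\psi(k)|\le CL^\delta\qquad\text{for }L_0n^{1/3}\le k\le(1-c)n,
\end{equation}
and likewise for $d_r$ and $\varrho$. Proposition~\ref{prop:reg} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:halt}]
The assumptions keep $\tau_n$ bounded away from $1$, and $L_*:=n^{2/3}\tau_n\asymp s^{2/3}\to\infty$. For a large constant $A$, let $k_\pm$ be the integer parts of
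\[
n\tau_n+\kappa_nn^{1/3}\big(y_r\pm AL_*^{\delta-1/2}\big).
\]
We have $\kappa_nI'(\tau_n)=2\sqrt{\tau_n}$, and $I''(\tau)=O(\tau^{-1/2})$ away from $\tau=1$. Taylor expansion gives
\[
\psi(k_\pm)=s\pm2AL_*^\delta+O(1).
\]
For large $A$, \eqref{eq:final} yields $e_r(k_+)<e^{-s}<e_r(k_-)$. Since $e_r$ is nonincreasing, $k_-<T_r\le k_+$. This proves \eqref{eq:halt}, because $n^{1/3}y_r=n(2-\lambda_r)$.

For $T^{\rm res}$, take $r=1$. As before, $\varrho(k_+)<e^{-s}$. The function $\psi(k)+CL^\delta$ is increasing in $k$ once $L\ge L_0$. So \eqref{eq:final} gives $\varrho(k)>e^{-s}$ for all $n^{1/3}s^{1/3}\le k\le k_-$. Hence $k_-<T^{\rm res}\le k_+$. The limit law follows from Proposition~\ref{prop:known}(2).
\end{proof}

\section{Proofs for the Toda algorithm}

We keep the regularity assumption and write $g_k=y_{k+1}-y_k$. For $k\le n/2$, the points $y_k$ and $y_{k+1}$ are at most $3n^{2/3}$. On $[0,3n^{2/3}]$ the density of $\bar\mu$ is at least $\sqrt y/C$. So (R1) gives
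\begin{equation}\label{eq:gaps}
g_k\le C\br{y_k}^{\delta/2-1/2}\le Ck^{-1/4}\qquad(k\le n/2).
\end{equation}
Also $g_1\ge1/C$. Hence $1/C\le\Delta_n\le C$, and the maximum is attained at a bounded index. Together with Propositions~\ref{prop:reg} and~\ref{prop:known}(2), this shows that $\Delta_n\to\Delta$ in law and that $0<\Delta<\infty$ almost surely.

Rescale by $\hat t=n^{-2/3}t$ and $\hat\beta_k=n^{2/3}\beta_k$. Deflation then means $\hat\beta_k\le e^{-s}$, and the weights are proportional to $w_j=Z_je^{-2\hat ty_j}$. Let $Y=\operatorname{diag}(y_j)$, and let $P$ be the orthogonal projection onto
\[
\{(\sqrt{w_j}\,q(y_j))_{j\le n}:\deg q<k\}.
\]
The entries of $P$ are the weighted Christoffel--Darboux kernel. In the basis of orthonormal polynomials, $P$ projects onto the first $k$ coordinates, while $Y$ is tridiagonal with off-diagonal entries $\pm\hat\beta_l$. Therefore
\begin{equation}\label{eq:beta}
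\hat\beta_k=\|(I-P)YP\|,\qquad \hat\beta_k^2=\sum_{i<j}(y_i-y_j)^2P_{ij}^2 .
\end{equation}
Let $S$ be any set of $k$ indices. By Lagrange interpolation, the range of $P$ is spanned by the columns of $A=\binom{I}{M}$. Here the two blocks of rows are indexed by $S$ and $S^c$, and
\begin{equation}\label{eq:M}
M_{ji}=\sqrt{\frac{w_j}{w_i}}\prod_{m\in S\setminus\{i\}}\frac{y_j-y_m}{y_i-y_m}\qquad(i\in S,\ j\notin S).
\end{equation}

\begin{lemma}\label{lem:top}
Assume $12\log n\le s=o(n^{1/3})$ and fix $C_1$. If $\hat t\le C_1s$ and $\hat\beta_k\le e^{-s}$, then $k\le n/2$ and $\hat tg_k\ge s-C$.
\end{lemma}

\begin{proof}
Put $\vartheta=n^3e^{-s}\le n^{-9}$. By \eqref{eq:beta} and (R2),
\[
\sum_iP_{ii}(1-P_{ii})=\sum_{i\ne j}P_{ij}^2\le2\vartheta^2 .
\]
Let $S=\{i:P_{ii}>1/2\}$, and let $P_S$ be the corresponding coordinate projection. Then $\|P-P_S\|_F\le2\vartheta$, so $|S|=k$. Each column $x$ of $A$ satisfies $(I-P_S)x=(P-P_S)x$. It follows that each column of $M$ has norm at most $3\vartheta$. By (R3), $\sqrt{Z_j/Z_i}\ge R^{-1}n^{-2}$ for all $i,j$.

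\emph{The set $S$ is $\{1,\dots,k\}$.} Suppose that $j\notin S$ lies between consecutive elements $i<l$ of $S$. The function
\[
G(y)=-\hat ty+\sum_{m\in S\setminus\{i,l\}}\log|y-y_m|
\]
is concave on $[y_i,y_l]$. So $G(y_j)\ge G(y_i)$ or $G(y_j)\ge G(y_l)$. In the first case,
\[
|M_{ji}|=\sqrt{Z_j/Z_i}\;e^{G(y_j)-G(y_i)}\,\frac{|y_j-y_l|}{|y_i-y_l|}\ge n^{-6}>3\vartheta,
\]
which is impossible. In the second case the same bound holds for $|M_{jl}|$. Thus $S$ is an interval of indices. If its least element $i$ exceeded $1$, then \eqref{eq:M} would give $|M_{i-1,i}|\ge\sqrt{Z_{i-1}/Z_i}>3\vartheta$. So $S=\{1,\dots,k\}$.

\emph{The index $k$ is bounded.} We now have
\begin{equation}\label{eq:swap}
M_{k+1,k}=\sqrt{Z_{k+1}/Z_k}\;e^{-\hat tg_k}\prod_{m<k}\Big(1+\frac{g_k}{y_k-y_m}\Big).
\end{equation}
If $k>n/2$, the product is at least $\exp(g_kn^{1/3}/30)$. This is at least $e^{\hat tg_k}$, because $\hat t=o(n^{1/3})$. Again we would get $M_{k+1,k}>3\vartheta$. So $k\le n/2$. Bounding the product below by $1$ gives $\hat tg_k\ge s-6\log n\ge s/2$. Hence $g_k\ge1/(2C_1)$, and \eqref{eq:gaps} gives $k\le C$.

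\emph{The sharp bound.} Since $k\le C$, we have $\|M\|\le C\vartheta$. The block of $P$ with rows in $S^c$ and columns in $S$ is $M(I+M^\top M)^{-1}=M+O(\vartheta^3)$. Also $\vartheta^3\le e^{-s}$. By \eqref{eq:beta},
\[
M_{k+1,k}\le\hat\beta_k/g_k+Ce^{-s}\le Ce^{-s}.
\]
On the other hand, \eqref{eq:swap} and (R3) give $M_{k+1,k}\ge e^{-\hat tg_k}/C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toda}]
Let $k\le C$ attain $\Delta_n$. Take $S=\{1,\dots,k\}$ and $Y_S=\operatorname{diag}(y_1,\dots,y_k)$. Since $A^\top A\succeq I$ and $(I-P)A=0$,
\[
\hat\beta_k^2\le\|(I-P)YA\|^2\le\|YA-AY_S\|_F^2=\sum_{i\le k<j}(y_j-y_i)^2M_{ji}^2 .
\]
For $\hat t\ge1$, formula \eqref{eq:M} and regularity bound the last sum by
\[
Ce^{-2\hat tg_k}\sum_{j>k}\br{y_j}^Ce^{-2(y_j-y_{k+1})}\le Ce^{-2\hat t\Delta_n}.
\]
So deflation has occurred by the time $\hat t=(s+C)/\Delta_n$, which is at most $C_1s$ for a constant $C_1$. Apply Lemma~\ref{lem:top} at the deflation time. It gives $\hat t\ge(s-C)/\Delta_n$. Proposition~\ref{prop:reg} and the convergence of $\Delta_n$ complete the proof.
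\end{proof}

\appendix
\section{Auxiliary results}

We state the published results used above in edge coordinates. Those of \cite{EYY} are formulated for $\sqrt{n/(n+1)}\,X$. This rescaling moves each $y_j$ by $O(n^{-1/3})$, which is negligible wherever we use them.

\begin{proposition}[Wigner matrices]\label{prop:known}
\leavevmode
\begin{enumerate}
\item \cite[Theorem 2.2]{EYY} For every fixed $a>0$ and large $n$, with probability at least $1-1/n$, we have $y_1\ge-n^a$ and $\sup_y|N(y)-\bar N(y)|\le n^a$.
\item \cite[Theorem 2.4 and its extension to several eigenvalues]{EYY}, \cite{RRV} For fixed $r$, $(y_1,\dots,y_r)$ converges in law to $(\Lambda_1,\dots,\Lambda_r)$, and $\Lambda_1<\dots<\Lambda_r$ almost surely.
\item \cite[Theorem 6.3]{EYY} Let
\[
N_\eta(I)=\frac1\pi\int_I\sum_j\frac{\eta\,dy}{(y-y_j)^2+\eta^2}.
\]
For every sufficiently small fixed $\gamma>0$ and $\eta=n^{-\gamma}$,
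\[
|\EE F(N_\eta(I))-\EE_GF(N_\eta(I))|\le Cn^{-1/6+C\gamma}.
\]
This holds uniformly over intervals $I\subset[-n^\gamma,n^\gamma]$ and over functions $F$ whose first four derivatives are bounded by a fixed constant.
\item \cite[Theorem 2.1 and a union bound]{NTV} With probability $1-o(1)$, $\min_j(\lambda_j-\lambda_{j+1})\ge n^{-3}$.
\end{enumerate}
\end{proposition}

\begin{proposition}[GOE]\label{prop:goe}
For GOE, $\EE|y_1|\le C$ \cite{LR} and $\sup_y|\EE N(y)-\bar N(y)|\le C$ \cite{TTK}.

Let $N'$ be the counting function of an independent GOE of size $n+1$ with the same entry variances. There is a coupling with the counting function $N^U$ of a GUE of size $n$ such that $|N+N'-2N^U|\le1$ \cite[Theorem 5.2]{FR}. For $0\le y\le4n^{2/3}$, the variable $N^U(y)$ is distributed as a sum of independent Bernoulli variables \cite{HKPV}. Its variance is at most $C\log\br y$. This is \cite[Lemma 2.3]{Gus} together with the symmetry of the spectrum; for bounded $y$, the variance is at most the mean.
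\end{proposition}

\end{document}
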